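# A short proof of the shuffle realizations of multiplihedra, constrainahedra, and biassociahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Chapoton and V. Pilaud realized multiplihedra, constrainahedra and biassociahedra as shuffles of permutahedra, associahedra and anti-associahedra. We give a short proof of their theorem, common to the three families. Each of these polytopes is a Minkowski sum of simplices, and a linear function draws arrows towards the maximal vertices of each simplex. These arrows determine the selected face, and they also spell out its painted tree, cotree or bitree. No prior description of the faces of associahedra, zonotopes or shuffles is needed.

**MSC classes.** 52B11, 52B12.

## Introduction

The *associahedra* [Sta63] record the ways to bracket a product, and the *multiplihedra* [Sta70] do the same in the presence of a morphism. Convex realizations of multiplihedra were given in [For, AD].

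The *constrainahedra* record the collisions of the lines of a grid. They were defined and realized by N. Bottman and D. Poliakova [BP], and they reappear in the study of pivot rules [BLS, PP].

The (step-one) *biassociahedra* come from homotopy bialgebras [SU]. M. Markl [Mar] described their cells by pairs of trees growing in opposite directions.

F. Chapoton and V. Pilaud [CP] obtained all three families from one operation.

**Definition 1.** For polytopes $P\subset\mathbb R^m$ and $Q\subset\mathbb R^n$, the *shuffle* is
$$P\star Q=(P\times Q)+\sum_{i\in[m],\,j\in[n]}[e_i,e_{m+j}].$$

Here is their main result [CP, Prop. 2], in the detailed form of [CP, Sects. 3–5]. The combinatorial objects are recalled in Sections 3 and 4.

**Theorem 2.** *For $m,n\ge1$, the poset of nonempty faces of*

1. *$\mathrm{Perm}(m)\star\mathrm{Asso}(n)$ is the deletion poset of $m$-painted $n$-trees,*
2. *$\mathrm{Asso}(m)\star\mathrm{Asso}(n)$ is the deletion poset of $(m,n)$-cotrees,*
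3. *$\overline{\mathrm{Asso}}(m)\star\mathrm{Asso}(n)$ is the deletion poset of $(m,n)$-bitrees.*

*In each case, the deletions are the cover relations, and the order is inclusion of the associated preposets. The face with preposet $\preccurlyeq$ has normal cone $\{y : y_i\le y_j \text{ if } i\preccurlyeq j\}$. Its dimension is $m+n$ minus the number of classes of $\preccurlyeq$.*

The proof in [CP] has three inputs: the normal fan of the associahedron [Lod, Pos], the faces of graphical zonotopes [GZ], and a criterion deciding which pairs of face preposets give a face of a Minkowski sum. A case analysis for each family then relates deletions to preposets. The other realizations cited above do not cover biassociahedra, and [PP] takes the fan of a shuffle from [CP].

Our proof uses none of these three inputs, and it treats deletions once. We attach a directed graph to each face and to each tree-like object, and we compare these graphs *before* taking transitive closures. At that stage, the trees can be read off directly. To show that the two families of graphs agree, we only have to assign heights to nodes.

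The polytopes and the models are those of [CP], and the tools have precedents. Directed graphs describe faces of sums of standard simplices in [BBM, EG+]. Preposets and their contractions are used as in [PRW]. The passage from vectors to trees is that of [Vui, Ton], and the merging of levels gives the zones of [Mar]. Our two kinds of arrows resemble the two kinds of observers in [BP, Sect. 2.2]. Viewing multiplihedra as shuffles of several associahedra, with cotrees having several trees, appears in [PP]. Only the resulting proof is claimed as new. The lattice-theoretic and enumerative results of [CP] are separate statements, which we do not revisit.

After fixing notation in Section 1, we give the argument in Section 2. Sections 3 and 4 translate it for the three families.

## 1. Preliminaries

We collect our conventions on polytopes and preposets (Section 1.1) and on trees (Section 1.2).

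### 1.1. Polytopes and preposets

For a polytope $P\subset\mathbb R^N$ and $x\in\mathbb R^N$, let $P^x$ be the face where $\langle x,\cdot\rangle$ is maximal. The *normal cone* of a face $G$ is $\{y: G\subseteq P^y\}$. It has dimension $N-\dim G$, and its facets are the normal cones of the faces covering $G$ [Zie, Sect. 7.1]. These two textbook facts are the only ones we import, and they serve only for dimensions and cover relations.

A *preposet* is a reflexive and transitive relation $\preccurlyeq$ on $[N]$. Its *classes* are those of the equivalence $i\preccurlyeq j\preccurlyeq i$, and they form a poset. We set
$$C(\preccurlyeq)=\{y\in\mathbb R^N: y_i\le y_j\text{ whenever }i\preccurlyeq j\}.$$
The *height vector* of $\preccurlyeq$ is given by $x_j=|\{i: i\preccurlyeq j\}|$. It is constant on classes and strictly increasing on the poset of classes. Hence the dimension of $C(\preccurlyeq)$ is the number of classes.

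### 1.2. Trees and associahedra

A *Schröder tree* on an integer interval $B$ is a leaf if $B$ is empty. Otherwise it consists of a nonempty *root* $R\subseteq B$ and of Schröder trees on the $|R|+1$ possibly empty intervals into which $R$ cuts $B$. This is the usual inorder labeling. The *nodes* partition $B$, an *edge* joins two nodes, and contracting an edge unites them.

The *Cartesian tree* of $x\in\mathbb R^B$ has as root the set of positions where $x$ is maximal, and its subtrees are built by the same rule.

With $\Delta_I=\operatorname{conv}\{e_i: i\in I\}$, the three factors of Theorem 2 are
$$\mathrm{Perm}(n)=\mathbf 1+\sum_{i<j}[e_i,e_j],\qquad \mathrm{Asso}(n)=\sum_{i\le j}\Delta_{[i,j]},\qquad \overline{\mathrm{Asso}}(n)=(n+1)\mathbf 1-\mathrm{Asso}(n).$$
This sum for $\mathrm{Asso}(n)$, due to [Pos], has the vertices of [Lod]. Indeed, if $x$ has distinct coordinates, the $i$-th coordinate of the vertex it selects counts the intervals on which $x$ peaks at $i$. This is the product of the numbers of leaves of the two subtrees of $i$ in the Cartesian tree.

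## 2. Shuffles of associahedra and anti-associahedra

We introduce a common combinatorial model (Section 2.1), match it with the faces of an iterated shuffle (Section 2.2), and describe its cover relations (Section 2.3). Throughout, $[N]$ is partitioned into nonempty intervals called *blocks*, each declared *down* or *up*.

### 2.1. Leveled forests

**Definition 3.** A *leveled forest* $F$ consists of a Schröder tree on each block and an ordered partition of all the nodes into *levels*, listed from bottom to top. Edges point towards the root in down blocks and away from it in up blocks. A level is *pure* if it lies in one block, and *mixed* otherwise. We require that:

- **(L1)** every edge points to a weakly higher level;
- **(L2)** no edge lies inside a mixed level;
- **(L3)** no two consecutive levels lie in the same block.

We write $\lambda(i)$ for the index of the level containing $i$.

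**Definition 4.** There is an *arrow* $i\to_F j$ if

- $i,j$ lie in different blocks and $\lambda(i)\le\lambda(j)$, or
- $i,j$ lie in the same block and a directed path, possibly empty, leads from the node of $i$ to the node of $j$.

The *preposet* of $F$ is the ordinal sum of its levels, where a mixed level is a single class and a pure level is ordered by directed paths. That is, $i\preccurlyeq_F j$ if $\lambda(i)<\lambda(j)$, or $i,j$ share a mixed level, or they share a pure level and $i\to_F j$.

**Proposition 5.** *The preposet $\preccurlyeq_F$ is the transitive closure of $\to_F$, and $\to_F$ determines $F$.*

*Proof.* By (L1), $i\to_F j$ implies $i\preccurlyeq_F j$. Suppose that $i\preccurlyeq_F j$ is not an arrow. Then $i,j$ lie in one block $B$, and either they share a mixed level or $\lambda(i)<\lambda(j)$. In both cases, using (L3) in the second, some $h\notin B$ satisfies $\lambda(i)\le\lambda(h)\le\lambda(j)$. Thus $i\to_F h\to_F j$.

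The arrows within a block give its tree. Two elements of different blocks share a level exactly when they have arrows in both directions. Two elements of one block share a level exactly when they have the same arrows to and from the other blocks: if their levels differ, an element $h$ as above distinguishes them. Finally, $\preccurlyeq_F$ orders the levels. ∎

### 2.2. Faces

**Definition 6.** Let $P$ be the Minkowski sum of the following *summands*:

- $[e_i,e_j]$ for all $i<j$ in different blocks;
- $\Delta_I$ for each nonempty interval $I$ of a down block;
- $-\Delta_I$ for each nonempty interval $I$ of an up block.

For $x\in\mathbb R^N$, there is an *arrow* $i\to_x j$ if some summand $S$ has vertices $u,v$, possibly equal, with
$$v\in S^x\qquad\text{and}\qquad v-u=e_j-e_i.$$
Let $\preccurlyeq_x$ be the transitive closure of $\to_x$.

Up to translation, $P$ is the shuffle of one associahedron per down block and one anti-associahedron per up block. Within a block, it suffices to test the smallest interval $I(i,j)$ containing $i$ and $j$. Therefore
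$$
i\to_x j\iff
\begin{cases}
x_i\le x_j & \text{if $i,j$ lie in different blocks,}\\
x_j=\max_{I(i,j)}x & \text{if $i,j$ lie in the same down block,}\\
x_i=\min_{I(i,j)}x & \text{if $i,j$ lie in the same up block.}
\end{cases}\tag{$*$}
$$

**Proposition 7.** *For $x,y\in\mathbb R^N$, the following are equivalent:*
$$\text{(a) } P^x\subseteq P^y,\qquad \text{(b) } {\to_x}\subseteq{\to_y},\qquad \text{(c) } {\preccurlyeq_x}\subseteq{\preccurlyeq_y},\qquad \text{(d) } y\in C(\preccurlyeq_x).$$

*Proof.* A sum of points, one from each summand, maximizes a linear function on $P$ exactly when each point maximizes it on its summand. So (a) says that $S^x\subseteq S^y$ for every summand $S$. This gives (b), and hence (c). Next, (c) gives (d), since $y$ weakly increases along its own arrows.

Assume (d). Let $v$ be a vertex of $S^x$ and $u$ any vertex of $S$. Then $v-u=e_j-e_i$ for some $i,j$, so that $i\to_x j$ and $\langle y,v-u\rangle\ge0$. Thus $v\in S^y$, which proves (a). ∎

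**Proposition 8.** *The relations $\to_x$ for $x\in\mathbb R^N$ are exactly the relations $\to_F$ for leveled forests $F$.*

*Proof.* Say that $x$ *fits* $F$ if

- $x$ is constant on nodes and strictly increases along edges, and
- $x_i\le x_j\iff\lambda(i)\le\lambda(j)$ for all $i,j$ in different blocks.

*If $x$ fits $F$, they have the same arrows.* This is clear across blocks. For $i,j$ in one block, let $R$ be the nearest common ancestor of their nodes. The interval $I(i,j)$ lies in the subtree rooted at $R$, and it meets $R$. In a down block, the maximum of $x$ on $I(i,j)$ is therefore attained precisely on $R\cap I(i,j)$. By $(*)$, we get $i\to_x j\iff j\in R\iff i\to_F j$. In an up block, both conditions are likewise equivalent to $i\in R$.

*Some $x$ fits a given $F$.* Take the height vector of $\preccurlyeq_F$. The first condition holds because every edge is a strict relation of $\preccurlyeq_F$, by (L1) and (L2). The second holds because $\preccurlyeq_F$ compares elements of different blocks as $\lambda$ does.

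*A given $x$ fits some $F$.* Take the Cartesian tree of $x$ on each down block, and that of $-x$ on each up block. Group the nodes into levels by their value of $x$. Both fitting conditions hold, as do (L1) and (L2). Now merge each maximal run of consecutive levels lying in one block. This preserves these properties and ensures (L3). ∎

**Corollary 9.** *The nonempty faces of $P$ are in bijection with the leveled forests, and inclusion of faces corresponds to inclusion of preposets. The face of $F$ has normal cone $C(\preccurlyeq_F)$, and its dimension is $N$ minus the number of classes of $\preccurlyeq_F$.*

*Proof.* By Proposition 7, faces correspond bijectively to the relations $\to_x$. By Proposition 5, leveled forests correspond bijectively to the relations $\to_F$. These are the same relations by Proposition 8, and ${\to_x}={\to_F}$ gives ${\preccurlyeq_x}={\preccurlyeq_F}$. Conditions (c) and (d) of Proposition 7 then give the order and the normal cone, and hence the dimension. ∎

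**Example 10.** Take the down blocks $\{1,2,3\}$ and $\{4\}$, and $x=(1,4,3,2)$. The arrows $1\to2\leftarrow3$ give the first tree. The arrows $1\to4$, $4\to2$ and $4\to3$ give the levels $1\mid4\mid2,3$. Transitivity adds the relation $1\preccurlyeq3$, which comes from no path in the tree. This is why we work with arrows.

### 2.3. Deletions

The classes of $\preccurlyeq_F$ are the mixed levels and the nodes of pure levels. Since $\preccurlyeq_F$ is an ordinal sum, a cover relation $X\lessdot Y$ between classes has one of the two forms below.

**Definition 11.** The *deletion* of a cover relation $X\lessdot Y$ transforms $F$ as follows.

- If $X\to Y$ is an edge inside a pure level, contract it.
- If $X$ is maximal in its level and $Y$ is minimal in the next one, move $X$ and $Y$ to a new level between these two. Contract all edges inside the new level, and discard empty levels.

**Proposition 12.** *The faces covering the face of $F$ are exactly those of the leveled forests obtained from $F$ by one deletion.*

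*Proof.* A deletion produces a leveled forest $F'$. This is clear in the first case. In the second, (L1) survives because $X$ is maximal and $Y$ is minimal, and the contractions ensure (L2). The new level is mixed, by (L3) for $F$. Every new pair of consecutive levels involves it, so (L3) survives too.

In both cases, Definition 4 gives
$$i\preccurlyeq_{F'}j\iff i\preccurlyeq_F j\ \text{ or }\ (i\preccurlyeq_F Y\text{ and }X\preccurlyeq_F j).$$
Thus $C(\preccurlyeq_{F'})$ is the face of $C(\preccurlyeq_F)$ on which the values $y_X$ and $y_Y$ agree. It is a facet, since $F'$ has exactly one class fewer than $F$. Every facet arises in this way, because the inequalities $y_X\le y_Y$ for $X\lessdot Y$ define $C(\preccurlyeq_F)$ within its linear span. We conclude by Corollary 9 and Section 1.1. ∎

**Remark 13.** The same argument gives the description in [CP, Sect. 2.2] of the faces of a shuffle of arbitrary deformed permutahedra. For such a factor $Q$, each face $G$ has a normal cone $C(\preccurlyeq_G)$. The vectors selecting $G$ form its relative interior, so they are the vectors that are constant on classes and strictly increasing on the poset of classes.

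Take the factors and the segments as summands, replace trees by the Hasse diagrams of the preposets $\preccurlyeq_G$, and let $\to_x$ be $\preccurlyeq_{Q^x}$ on the block of $Q$. The proof of Proposition 5 is unchanged. Proposition 7 holds for each factor by the definition of its normal cones. In Proposition 8, the Hasse diagram of $\preccurlyeq_{Q^x}$ replaces the Cartesian tree. Corollary 9 follows as before.

## 3. Multiplihedra

We recall painted trees from [CP, Sect. 3.1] and recognize them as leveled forests.

**Definition 14.** Consider a rooted plane tree with $n+1$ leaves, drawn with its root at the top, in which unary nodes are allowed. A *cut* is a set of nodes meeting each leaf-to-root path exactly once. An *$m$-painted $n$-tree* is such a tree with a sequence of cuts, each strictly above the previous one, which cover all unary nodes and are labeled by the parts of an ordered partition of $[m]$. Nodes on no cut are *free*.

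Its *preposet* is obtained by labeling the tree in inorder by $m+1,\dots,m+n$, collapsing each cut together with its label to a point, and following paths towards the root. A *deletion* is one of the following moves:

1. merge a free node into its parent;
2. merge a free node with its children, if they all lie on one cut, and place it on that cut;
3. merge two consecutive cuts with no node between them, contracting the edges that join them and uniting their labels.

*Proof of Theorem 2 (1).* Take the down blocks $\{1\},\dots,\{m\}$ and $B=[m+1,m+n]$. Then $P=\mathrm{Perm}(m)\star\mathrm{Asso}(n)$.

Given a painted tree, erase its unary nodes. Form one level from each cut together with its label, and one level from the free nodes of each nonempty region between, above or below the cuts. This is a leveled forest.

Conversely, given a leveled forest, draw its tree on $B$ with the leaves below all levels and with a stem rising from the root above all levels. A level meeting $[m]$ is mixed or is a singleton, so it contains no edge and can be drawn as a horizontal line. It becomes a cut once we insert a unary node wherever it crosses the drawing outside a node. By (L3), each region delimited by these lines contains at most one level. The two constructions are therefore inverse.

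The preposets agree, since each cut meets every leaf-to-root path. Their classes are the cuts and the free nodes. In a cover relation $X\lessdot Y$, there are three possibilities:

1. $X$ is a free node, and $Y$ is the class of its parent;
2. $X$ is a cut, and $Y$ is a free node with all its children on $X$;
3. $X$ and $Y$ are consecutive cuts with no node between them.

Definition 11 performs the corresponding move of Definition 14. Now apply Corollary 9 and Proposition 12. ∎

## 4. Constrainahedra and biassociahedra

The two remaining models are leveled forests with two blocks (Section 4.1). We also compare them with the posets that predate [CP] (Section 4.2).

### 4.1. Cotrees and bitrees

**Definition 15.** An *$(m,n)$-cotree* is a leveled forest on two down blocks of sizes $m$ and $n$. An *$(m,n)$-bitree* is a leveled forest on an up block of size $m$ and a down block of size $n$.

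These are the objects of [CP, Sects. 4.1 and 5.1], where levels are called parts. The deletions listed there are the cases of Definition 11:

| Classes $X$ and $Y$, in either order | Move in [CP] |
|---|---|
| the ends of an edge inside a pure level | (i)(a) |
| a node, and a mixed level containing its parent | (i)(b) |
| a node, and a mixed level containing some of its children | (i)(c) |
| two nodes in consecutive pure levels | (ii)(a) |
| a node, and a mixed level joined to it by no edge | (ii)(b) |
| two mixed levels | (iii) |

We read that list with the two conventions needed for its outputs to be cotrees or bitrees. A node may leave its level only in a direction that preserves (L1). In move (i)(c), all the children lying in the mixed level are contracted, as (L2) requires.

*Proof of Theorem 2 (2) and (3).* For the blocks of Definition 15, the polytope $P$ is respectively $\mathrm{Asso}(m)\star\mathrm{Asso}(n)$ and a translate of $\overline{\mathrm{Asso}}(m)\star\mathrm{Asso}(n)$. Apply Corollary 9 and Proposition 12. ∎

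### 4.2. The original posets

The proof of Theorem 2 is complete. We close by checking that its posets are those of [BP] and [Mar].

Fix a preposet on two down blocks. Two elements $i,j$ of one block have a *link* if $i\preccurlyeq h\preccurlyeq j$ or $j\preccurlyeq h\preccurlyeq i$ for some $h$ in the other block. They have a *gap* if $i\prec g\succ j$ for some $g\in I(i,j)$. The preposet is *good* if elements of different blocks are always comparable, while elements of one block are comparable exactly when they have a link or no gap. In [BP], the constrainahedron is defined as the set of good preposets under inclusion.

**Proposition 16.** *The good preposets are exactly the preposets of cotrees.*

*Proof.* Let $\preccurlyeq$ be a preposet comparing all pairs from different blocks, and let $x$ be its height vector. By Proposition 8 and its proof, it suffices to show that $\preccurlyeq$ is good if and only if ${\preccurlyeq}={\preccurlyeq_x}$.

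Both preposets order their comparable pairs as $x$ does. For $\preccurlyeq_x$, this is because an arrow with $x_i=x_j$ is reversible, by $(*)$. So they have the same links, and they coincide as soon as they compare the same pairs. By the proof of Proposition 5, $\preccurlyeq_x$ compares two elements of one block exactly when they have a link or are joined by an arrow of $x$.

Assume that $\preccurlyeq$ is good or equals $\preccurlyeq_x$. A pair joined by an arrow has no gap, by $(*)$, and is $\preccurlyeq$-comparable under either assumption. If $i,j$ are joined by no arrow, take $g$ maximizing $x$ on $I(i,j)$. Then $x_g>x_i,x_j$ and $g$ receives arrows from both, so $i\prec g\succ j$. Hence "no gap" means "joined by an arrow", and each assumption implies the other. ∎

**Remark 17.** In [Mar], bitrees are ordered as a quotient of the poset of ordered partitions, through the map that builds Cartesian trees and merges levels. This order is ours. If the ordered partition of $[N]$ by the values of $y$ coarsens that of $x$, then $y\in C(\preccurlyeq_x)$, so $P^x\subseteq P^y$. Conversely, if $P^x\subseteq P^y$, then for small $\varepsilon>0$ the vector $y+\varepsilon x$ selects $P^x$, and its ordered partition refines that of $y$.
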